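\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\At}{\widetilde{A}}

\title{Sharp rates for learning linear dynamical systems\\ under convex constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

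\begin{document}
\maketitle

\begin{abstract}
We study the identification of a linear dynamical system from one trajectory of length $T$, when the system matrix $A^*\in\R^{n\times n}$ lies in a known closed convex set $\K$. Existing bounds for general $\K$ require strict stability, and involve Talagrand's $\gamma_1$ functional in addition to the local Gaussian width $w$ of $\K$. We show that constrained least squares has Frobenius error $O(Jw\sqrt{T+n}/T)$, where $J$ is the usual stability parameter, and that this is its worst-case rate. Thus the $\gamma_1$ term can be dropped when $T\ge n$, but not when $T\ll n$. We then remove the stability assumption. For Gaussian noise, $T\gtrsim n$ and \emph{every} $A^*$, explosive or not, an explicit estimator has error $O((1+\norm{A^*}_2^2)\,w/\sqrt T)$. No estimator has such a guarantee for all $T\le n-2$, and the exponent $2$ cannot be lowered. For subgaussian noise we cover marginally stable systems, at the cost of a lower-order term. As applications, we obtain the optimal rate for sparse matrices and a smaller sample size for matrices with Lipschitz rows.
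\end{abstract}

\section{Introduction}
Suppose we observe a single trajectory of the linear dynamical system (LDS)
\begin{equation}\label{eq:lds}
x_{t+1}=A^*x_t+\eta_{t+1},\qquad t=0,\dots,T,\qquad x_0=0,
\end{equation}
driven by unobserved noise $\eta_t\in\R^n$, and wish to recover $A^*\in\R^{n\times n}$. Throughout, $\delta\in(0,1)$ is a failure probability, and
\[
u:=\log(e/\delta),\qquad J(A^*):=\sum_{i\ge0}\norm{(A^*)^i}_2 .
\]
The quantity $J(A^*)$ is finite exactly when $A^*$ is strictly stable, i.e., its spectral radius satisfies $\rho(A^*)<1$. Ordinary least squares (OLS) then has spectral norm error $O(\sqrt{(n+u)/T})$ once $T\gtrsim J^2(A^*)(n+u)$ \cite{JP}. A small Frobenius error requires about $n^2$ samples.

Fewer samples suffice if $A^*$ is known to lie in a closed convex set $\K$. The natural estimator is then
\begin{equation}\label{eq:ls}
\Ah\in\operatorname*{argmin}_{A\in\K}\ \sum_{t=1}^T\norm{x_{t+1}-Ax_t}_2^2 .
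\end{equation}
We will return to three examples from \cite{TE}.
\begin{enumerate}
\item (\textbf{Example 1}) $\K$ is a subspace of dimension $d$.
\item (\textbf{Example 2}) $A^*$ has $k$ nonzero entries, and $\K$ is the entrywise $\ell_1$ ball with $A^*$ on its boundary.
\item (\textbf{Example 3}) $T\ge n$ and $\K=\{A:|A_{i,j}-A_{i,j+1}|\le L_0/T\text{ for all }i,j\}$, so that the rows are samples of Lipschitz functions.
\end{enumerate}
Let $\cS$ be the set of unit vectors in the tangent cone of $\K$ at $A^*$, and $w(\cS)$ its Gaussian width. The main theorem of Tyagi and Efimov \cite{TE} gives
\begin{equation}\label{eq:TE}
\norm{\Ah-A^*}_F\lesssim J(A^*)\left(\frac{w(\cS)+u}{\sqrt T}+\frac{\gamma_1(\cS,\norm\cdot_2)}{T}\right)
\quad\text{if}\quad T\gtrsim J^4(A^*)\big(\gamma_2^2(\cS,\norm\cdot_2)+u^2\big).
\end{equation}
For comparison, suppose we observed $A^*+G/\sqrt T$, with $G$ a standard Gaussian matrix. Projecting onto $\K$ would give an error of order at most
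\begin{equation}\label{eq:ideal}
\frac{w(\cS)+\sqrt u}{\sqrt T},
\end{equation}
with no $\gamma_1$ term and no stability assumption. Both discrepancies are left open in \cite{TE}. This paper asks when \eqref{eq:ideal} can be attained in the model \eqref{eq:lds}.

\subsection{Our contributions}
The answer changes at $T\asymp n$.
\begin{enumerate}
\item (\textbf{Least squares}) Theorem \ref{thm:ls} strengthens both main theorems of \cite{TE}. In particular,
\[
\norm{\Ah-A^*}_F\lesssim J(A^*)\left(\frac{w(\cS)\sqrt{T+n}}{T}+\sqrt{\frac uT}\right)
\quad\text{if}\quad T\gtrsim J^2(A^*)\big(\gamma_2^2(\cS,\norm\cdot_2)+u\big).
\]
Theorem \ref{thm:lslower} gives a matching lower bound. So \eqref{eq:ideal} is false for $\Ah$ when $T\ll n$, even for $A^*=0$. The loss is due to the estimator: minimizing over a net of $\K$ removes it (Theorem \ref{thm:net}).

\item (\textbf{No stability assumption}) For Gaussian noise and $T\gtrsim n+u$, Theorem \ref{thm:two} attains \eqref{eq:ideal}, multiplied by $1+\norm{A^*}_2^2$, for every $A^*$ and every $\K$. The estimator uses linear algebra and one projection onto $\K$. Theorem \ref{thm:limits} shows that neither the condition $T\gtrsim n$ nor the exponent $2$ can be improved.

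\item (\textbf{Marginal stability with subgaussian noise}) Theorem \ref{thm:lag} attains \eqref{eq:ideal} for $\rho(A^*)\le1$, up to a remainder that is $O(\log T/T)$ as $T\to\infty$. We have not been able to extend Theorem \ref{thm:two} itself to non-Gaussian noise.
\end{enumerate}
In Example 2, the general theorem now yields the optimal rate $\sqrt{k\log(en^2/k)/T}$, which answers a question in \cite[Remark 3]{TE}. In Example 3, the sufficient sample size drops from $n^{5/3}\log n$ to $n^{3/2}\sqrt{\log n}$.

\subsection{Related work}
\paragraph{Learning unstructured LDS.} Finite-time bounds for OLS are known for stable \cite{JP,ZT}, marginally stable \cite{Sim,SR} and regular explosive systems \cite{FTM,SR}. OLS is inconsistent when an explosive eigenvalue has geometric multiplicity above one \cite{PM,SR}; an instrumental variable remedy is studied asymptotically in \cite{PM}. We know of no earlier finite-time bound that is uniform over all $A^*$ of bounded norm, even for $\K=\R^{n\times n}$.

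\paragraph{Learning structured LDS.} Sparse stable systems are treated in \cite{BM}. Affine constraints are treated in \cite{ZC}, where marginal stability is also allowed. For general convex sets, the closest work is \cite{TE}. Its recent extension to missing data \cite{RTW} improves $u$ to $\sqrt u$ in the error, but keeps the $\gamma_1$ term and strict stability. Bounds involving only the Gaussian width appear in \cite{MB,LCL}. As pointed out in \cite[Remark 2]{TE}, they rely on the inequality $\gamma_1\lesssim\gamma_2^2$, which is false in general (Remark \ref{rem:gamma}).

\paragraph{Inference for autoregressions.} Conditioning a Gaussian autoregression on regularly spaced observations, to obtain an exact linear model, goes back to Ogawara \cite{Og}. Dufour and Torr\`es \cite{DT} developed it into tests that do not require stationarity. Theorem \ref{thm:two} builds on this idea. What we add is that $A^*$ can be read off, without bias, from an inverse Wishart matrix. Theorem \ref{thm:lag} uses the lag augmentation of Toda and Yamamoto \cite{TY}.

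\paragraph{Learning structured signals from independent data.} Our localization follows \cite{PV,Ney,TE}. Projecting an unbiased estimate onto the constraint set is analyzed in \cite{PVY}, and estimation over nets is classical \cite{Bir}. Thin cones of bounded width, like the one in Theorem \ref{thm:lslower}, also serve as counterexamples for heavy-tailed designs in \cite{Fu}.

\section{Problem setup and results}
\paragraph{Notation.} We write $\norm\cdot_2$, $\norm\cdot_F$, $\norm\cdot_*$ and $\norm\cdot_{1,1}$ for the spectral, Frobenius, nuclear and entrywise $\ell_1$ norms, and $\ip AB=\Tr(A^\top B)$. The unit Frobenius sphere in $\R^{n\times n}$ is $\mathbb S_n$. A standard Gaussian matrix has i.i.d.\ $N(0,1)$ entries. The constants $c,C>0$, and those hidden in $\lesssim$, depend only on the subgaussian parameter $L$ below and may change between occurrences.

\subsection{Setup}
We assume that $A^*\in\K$. The entries of $\eta_1,\dots,\eta_{T+1}$ are independent and centered, with unit variance and subgaussian norm at most $L$. By \emph{Gaussian noise} we mean $\eta_t\sim N(0,I_n)$. Put
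\[
X=[x_1\cdots x_T],\qquad E=[\eta_2\cdots\eta_{T+1}].
\]
Then $\vect(X)=\Gamma\xi$, where $\xi$ stacks $\eta_1,\dots,\eta_T$, and $\Gamma$ is block lower triangular with $(t,s)$ block $(A^*)^{t-s}$. We measure stability by $\kappa:=\norm\Gamma_2$, which satisfies
\[
1\le\kappa\le\sum_{i<T}\norm{(A^*)^i}_2\le J(A^*).
\]

\subsection{Preliminaries}
Recall that $\gamma_\alpha(\cS,\norm\cdot)=\inf\sup_{U\in\cS}\sum_{j\ge0}2^{j/\alpha}\operatorname{dist}(U,\cS_j)$. The infimum is over subsets $\cS_j\subset\cS$ with $|\cS_0|=1$ and $|\cS_j|\le2^{2^j}$ \cite{Tal}. Passing to a subset increases $\gamma_\alpha$ by at most a factor $2$, and an $\ell$-Lipschitz map increases it by at most a factor $\ell$.

\begin{definition}[Widths]
For $\cS\subset\mathbb S_n$, let $h_\cS(M)=\sup_{U\in\cS}\ip UM$ and
\[
w(\cS)=\E\,h_\cS(G_0),\qquad w_T(\cS)=T^{-1/2}\,\E\,h_\cS(GG'^\top),\qquad \gamma(\cS)=\gamma_2(\cS,\norm\cdot_2).
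\]
Here $G_0\in\R^{n\times n}$ and $G,G'\in\R^{n\times T}$ are independent standard Gaussian matrices.
\end{definition}
The majorizing measure theorem \cite[Theorem 2.4.1]{Tal} gives $\gamma(\cS)\le\gamma_2(\cS,\norm\cdot_F)\asymp w(\cS)$. The next lemma is proved in Section \ref{sec:tools}.
\begin{lemma}\label{lem:widths}
We have $w_T(\cS)\le(1+\sqrt{n/T})\,w(\cS)$ and $w_T(\cS)\lesssim w(\cS)+\gamma_1(\cS,\norm\cdot_2)/\sqrt T$.
\end{lemma}

\begin{definition}[Local directions]
For $B\in\K$ and $r>0$, let $\cS_{B,r}=r^{-1}(\K-B)\cap\mathbb S_n$. Let $\cS_{B,0}$ be the intersection of $\mathbb S_n$ with the tangent cone $\operatorname{cl}\{t(A-B):t\ge0,\ A\in\K\}$.
\end{definition}
Convexity gives
\begin{equation}\label{eq:dir}
A\in\K,\quad\norm{A-B}_F>r\qquad\Longrightarrow\qquad (A-B)/\norm{A-B}_F\in\cS_{B,r}.
\end{equation}
If $\cS_{B,r}$ is empty, we set all its complexity measures to zero. Our upper bounds then follow directly from \eqref{eq:dir}, so the proofs ignore this case.

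\subsection{Main results}
We start with the estimator \eqref{eq:ls}.
\begin{theorem}[Least squares]\label{thm:ls}
Fix $B\in\K$ and $r\ge0$, and let $\cS=\cS_{B,r}$. If $T\ge C\kappa^2(\gamma^2(\cS)+u)$, then with probability at least $1-\delta$, a solution of \eqref{eq:ls} exists and every solution satisfies
\[
\norm{\Ah-A^*}_F\le C\kappa\left(\frac{w_T(\cS)+\sqrt u}{\sqrt T}+\norm{A^*-B}_F\right)+r .
\]
\end{theorem}
By the second bound of Lemma \ref{lem:widths}, the cases $r=0$ and $r>0$ imply Theorems 1 and 2 of \cite{TE}. Moreover, $J^4(A^*)$ in the sample size becomes $\kappa^2$, the factor $J^2(A^*)$ in front of $\norm{A^*-B}_F$ becomes $\kappa$, and $u$ becomes $\sqrt u$. By the first bound of Lemma \ref{lem:widths}, the $\gamma_1$ term disappears for $T\ge n$.

In terms of $J(A^*)$ and $w(\cS)$, nothing better holds.
\begin{theorem}[Sharpness for least squares]\label{thm:lslower}
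There are absolute constants $C_0,c>0$ with the following property. Let the noise be Gaussian, and let $n\ge4$, $T\ge2$, $J\ge1$ and $\omega\ge C_0$. There exist $A^*$ with $J(A^*)=J$ and a closed convex set $\K\ni A^*$ with $w(\cS_{A^*,0})\le3\omega$, for which each of the following holds with probability at least $0.9$.
\begin{enumerate}
\item If $J\omega\le\min\{n,T\}$, every solution of \eqref{eq:ls} has $\norm{\Ah-A^*}_F\ge cJ\omega\sqrt{T+n}/T$.
\item If $T\le c\min\{n,J^2\omega^2\}$, the solution set of \eqref{eq:ls} is empty or unbounded.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:gamma}
Take $J=1$ and $\omega=C_0$. For $T\asymp\sqrt n$, the error stays bounded away from zero although \eqref{eq:ideal} tends to zero. Taking $T$ to be a large constant and comparing with \eqref{eq:TE} gives $\gamma_1(\cS_{A^*,0},\norm\cdot_F)\gtrsim\sqrt n$ for large $n$, while $\gamma_2(\cS_{A^*,0},\norm\cdot_F)\lesssim1$. So $\gamma_1\lesssim\gamma_2^2$ fails even for subsets of the sphere.
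\end{remark}

Another estimator avoids the factor $\sqrt{n/T}$, although it needs tuning and is not computationally efficient. Let $\mathcal N$ be a maximal subset of $\K$ with pairwise Frobenius distances at least $\epsilon$. Let $\Ah_{\rm net}$ minimize the objective in \eqref{eq:ls} over $\mathcal N$.
\begin{theorem}[Least squares on a net]\label{thm:net}
Let $\cS=\cS_{A^*,\epsilon}$. If $T\ge C\kappa^2(\gamma^2(\cS)+u)$ and $\epsilon\ge C(w(\cS)+\sqrt u)/\sqrt T$, then $\norm{\Ah_{\rm net}-A^*}_F\le C'\kappa\epsilon$ with probability at least $1-\delta$.
\end{theorem}

The condition $T\gtrsim\kappa^2$ excludes unit roots, and our second main result dispenses with it. Let $m=\lfloor(T+1)/3\rfloor$, $N=m-2n$ and $\nu=N-2n-1$. Define the $2n\times m$ matrices
\[
X_{\rm in}=\begin{bmatrix}x_{3j-2}\\x_{3j-1}\end{bmatrix}_{j=1}^m,\qquad
X_{\rm out}=\begin{bmatrix}x_{3j-3}\\x_{3j}\end{bmatrix}_{j=1}^m .
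\]
Using $X_{\rm out}$ alone, choose $Q\in\R^{m\times N}$ with orthonormal columns and $X_{\rm out}Q=0$. Writing $[\cdot]_{21}$ for the lower left $n\times n$ block, set
\begin{equation}\label{eq:two}
\At=-\nu\left[(X_{\rm in}QQ^\top X_{\rm in}^\top)^{-1}\right]_{21},\qquad
\Ah_{\rm two}=\operatorname*{argmin}_{A\in\K}\norm{A-\At}_F .
\end{equation}

\begin{theorem}[No stability assumption]\label{thm:two}
Let the noise be Gaussian, let $A^*$ be arbitrary, and put $\tau=1+\norm{A^*}_2^2$. Suppose that $T\ge C(n+u)$. Then $\E\At=A^*$. For each $B\in\K$ and $r\ge0$, with probability at least $1-\delta$,
\[
\norm{\Ah_{\rm two}-A^*}_F\le C\tau\,\frac{w(\cS_{B,r})+\sqrt u}{\sqrt T}+2\norm{A^*-B}_F+r .
\]
Also, $\norm{\At-A^*}_2\le C\tau\sqrt{(n+u)/T}$ with probability at least $1-\delta$.
\end{theorem}
This covers $A^*=2I_n$, for which OLS is inconsistent. The next theorem shows that the sample size condition and the exponent in $\tau$ are forced.

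\begin{theorem}[Limits for all estimators]\label{thm:limits}
Let the noise be Gaussian.
\begin{enumerate}
\item Let $n\ge5$ and $T\le n-2$. There is a compact convex set $\K$, each member $A$ of which has $\norm A_2\le3$ and $w(\cS_{A,1/n})\le2$, such that every estimator has Frobenius error at least $c/\sqrt{\log n}$ with probability at least $1/4$ for some $A^*\in\K$.
\item Let $n=3$ and $T\ge1$. Every estimator has Frobenius error at least $\norm{A^*}_2^2/\sqrt{3(T+1)}$ with probability at least $c$ for some $A^*$ with $\norm{A^*}_2^2=T+1$.
\end{enumerate}
\end{theorem}
For the set in part 1, the bound of Theorem \ref{thm:two} would be $O(1/\sqrt T)$. It is therefore unattainable when $\log n\ll T\le n-2$.

Finally, we return to subgaussian noise. Now let $m=\lfloor(T+1)/2\rfloor$ and $X_i=[x_{2j-2+i}]_{j=1}^m$ for $i=0,1,2$. With $P$ the orthogonal projection onto the row space of $X_0$, define
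\[
\Ah_{\rm lag}\in\operatorname*{argmin}_{A\in\K}\norm{(X_2-AX_1)(I_m-P)}_F^2 .
\]
This is constrained least squares with one additional, unconstrained, lag. Put
\[
\Sigma_T=\sum_{i=0}^T(A^*)^i((A^*)^i)^\top,\qquad d_T=n\log(eT/\delta)+\log\det\Sigma_T .
\]
\begin{theorem}[Marginal stability]\label{thm:lag}
Fix $B\in\K$ and $r\ge0$. Let $\cS=\cS_{B,r}$ and $\varrho=\sup_{U\in\cS}\norm U_*\le\sqrt n$. If $T\ge Cd_T$, then with probability at least $1-\delta$,
\[
\norm{\Ah_{\rm lag}-A^*}_F\le C\left(\frac{w(\cS)+\sqrt u}{\sqrt T}+\frac{\varrho\,d_T}{T}+\norm{A^*-B}_F\right)+r .
\]
\end{theorem}
If $\norm{A^*}_2\le1$, then $d_T\lesssim n\log(eT/\delta)$. If $\rho(A^*)\le1$, the Schur decomposition gives $\norm{(A^*)^i}_2\le(1+i(1+\norm{A^*}_2))^{n-1}$. Hence $d_T\lesssim nu+n^2\log(eT(1+\norm{A^*}_2))$.

\subsection{Instantiating our results on examples}
Each bound below holds with probability at least $1-\delta$.
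\paragraph{Examples 1 and 2 (subspace and $\ell_1$ ball).}
\begin{corollary}\label{cor:sparse}
Let $D=d$ in Example 1, and $D=k\log(en^2/k)$ in Example 2. If $T\ge C\kappa^2(D+u)$, then $\norm{\Ah-A^*}_F\lesssim\kappa\sqrt{(D+u)/T}$. If the noise is Gaussian and $T\ge C(n+u)$, then $\norm{\Ah_{\rm two}-A^*}_F\lesssim\tau\sqrt{(D+u)/T}$, with no stability assumption.
\end{corollary}
For $k\asymp n$ and bounded $J(A^*)$, this shows that $T\gtrsim n\log n$ samples suffice for a small error. The requirement in \cite[Corollary 2]{TE} is $(n\log n)^{3/2}$.

\paragraph{Example 3 (Lipschitz rows).}
\begin{corollary}\label{cor:lip}
In Example 3, let $1\le l<n$ be an integer. If $T\ge C\kappa^2(nl\log(en)+u)$, then
\[
\norm{\Ah-A^*}_F\lesssim\kappa\left(\sqrt{\frac{nl\log(en)+u}{T}}+\frac{L_0n^2}{lT}\right).
\]
\end{corollary}
Take $l\asymp\sqrt{n/\log n}$, with $\kappa$, $L_0$ and $\delta$ fixed. Any fixed accuracy is then reached with $T\asymp n^{3/2}\sqrt{\log n}$.

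\section{Proof of main results}
\subsection{Technical tools}\label{sec:tools}
The first tool is \cite[Theorem 3.1]{KMR} with deviation $1/4$.
\begin{fact}\label{f:kmr}
There are $c_1,c_2>0$ such that the following holds. Let $\xi$ have independent, centered, unit-variance, $L$-subgaussian entries. Let $\mathcal A$ be a set of matrices with $\gamma_2(\mathcal A,\norm\cdot_2)\le c_1$, all of whose members $W$ satisfy $\norm W_F\le1$ and $\norm W_2\le\theta\le c_1$. Then
\[
\PP\Big(\sup_{W\in\mathcal A}\big|\norm{W\xi}_2^2-\norm W_F^2\big|>\tfrac12\Big)\le2e^{-c_2/\theta^2}.
\]
\end{fact}

Write $Y\cx Z$ if $\E\phi(Y)\le\E\phi(Z)$ for every convex $\phi$. Let $g,g'$ be independent standard Gaussian vectors of the appropriate dimensions.
\begin{fact}\label{f:cx}
\begin{enumerate}
\item[(a)] If $\xi$ has independent centered $L$-subgaussian entries, then $\xi\cx Cg$.
\item[(b)] If $\norm M_2\le\ell$, then $Mg\cx\ell g'$.
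\item[(c)] If $F$ is locally Lipschitz and $F(g)$ is integrable, then $F(g)-\E F(g)\cx\frac\pi2DF(g)g'$.
\item[(d)] If $Y\cx\ell G_0$ and $\cS\subset\mathbb S_n$, then $h_\cS(Y)\le\ell(w(\cS)+\sqrt{2t})$ with probability at least $1-e^{-t}$.
\end{enumerate}
\end{fact}
Part (a) is a classical special case of \cite[Theorem 1.1]{vH}. For (b), add an independent Gaussian vector with covariance $\ell^2I-MM^\top$ and use Jensen's inequality. Part (c) is the Maurey--Pisier inequality \cite[Theorem 2.2]{Pis}. Part (d) follows from the Gaussian concentration bound $\E e^{\lambda h_\cS(G_0)}\le e^{\lambda w(\cS)+\lambda^2/2}$ for $\lambda\ge0$.

\begin{fact}[{\cite[Theorems 5.32, 5.39 and Corollary 5.35]{V12}}]\label{f:sv}
A standard Gaussian $k\times m$ matrix with $k\le m$ has expected norm at most $\sqrt m+\sqrt k$. Its smallest singular value is at least $\sqrt m-\sqrt k-t$ with probability at least $1-e^{-t^2/2}$. If the entries are instead as in Fact \ref{f:kmr} and $m\ge Ck$, then all squared singular values lie in $[m/2,2m]$ with probability at least $1-2e^{-cm}$.
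\end{fact}

The last tool is \cite[Theorem 1]{APS}, combined with a union bound over a $1/2$-net of the sphere.
\begin{fact}\label{f:sn}
Let $Y,Z\in\R^{n\times m}$ and let $(\mathcal F_j)$ be a filtration. Suppose column $j$ of $Y$ is $\mathcal F_{j-1}$-measurable. Suppose column $j$ of $Z$ is $\mathcal F_j$-measurable and independent of $\mathcal F_{j-1}$, with independent centered $L$-subgaussian entries. Then with probability at least $1-\delta$,
\[
\norm{ZY^\top(I+YY^\top)^{-1/2}}_2^2\le C\big(n+u+\log\det(I+YY^\top)\big).
\]
\end{fact}

\begin{proof}[Proof of Lemma \ref{lem:widths}]
Given $G'$, Fact \ref{f:cx}(b) yields $GG'^\top\cx\norm{G'}_2G_0$. Since $\E\norm{G'}_2\le\sqrt T+\sqrt n$, the first bound follows. If $U$ has singular values $s_i$, then for $|\lambda|\le1/(2\norm U_2)$,
\begin{equation}\label{eq:mgf}
\E e^{\lambda\ip U{GG'^\top}}=\prod_i(1-\lambda^2s_i^2)^{-T/2}\le e^{\lambda^2T\norm U_F^2}.
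\end{equation}
So the process $U\mapsto\ip U{GG'^\top}$ has Bernstein-type increments for the metrics $\sqrt T\norm\cdot_F$ and $\norm\cdot_2$. By \cite[Theorem 2.2.23]{Tal}, its expected supremum is at most $C(\sqrt T\gamma_2(\cS,\norm\cdot_F)+\gamma_1(\cS,\norm\cdot_2))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ls}}\label{sec:ls}
\paragraph{Step 1.} We use a form of \cite[Lemma 1]{TE} that also applies to $\Ah_{\rm two}$ and $\Ah_{\rm lag}$.
\begin{lemma}\label{lem:basic}
Let $F,Z$ be matrices of the same size with $n$ rows, and let $\cS=\cS_{B,r}$. Suppose $\norm{UF}_F^2\ge\alpha>0$ for all $U\in\cS$, and $h_\cS(ZF^\top)\le\mu$ with $\mu\ge0$. Then $\norm{A^*F+Z-AF}_F^2$ attains its minimum over $A\in\K$, and every minimizer $A$ satisfies
\[
\norm{A-A^*}_F\le r+\frac{2\mu}\alpha+\frac{\norm{(A^*-B)F}_F}{\sqrt\alpha}+\norm{A^*-B}_F .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:dir} the objective is coercive on $\K$, so a minimizer $A$ exists. Let $\Delta=A-B$. First-order optimality gives $\norm{\Delta F}_F^2\le\ip\Delta{ZF^\top}+\ip{\Delta F}{(A^*-B)F}$. Hence
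\[
\norm{\Delta F}_F^2\le2\ip\Delta{ZF^\top}+\norm{(A^*-B)F}_F^2 .
\]
If $\norm\Delta_F>r$, then \eqref{eq:dir} gives $\alpha\norm\Delta_F^2\le2\mu\norm\Delta_F+\norm{(A^*-B)F}_F^2$. Solve this inequality and apply the triangle inequality.
\end{proof}

\paragraph{Step 2.} Let $W_U=(I_T\otimes U)\Gamma$, so that $\norm{UX}_F=\norm{W_U\xi}_2$. The diagonal blocks of $W_U$ equal $U$. Therefore
\[
\sqrt T\norm U_F\le\norm{W_U}_F\le\kappa\sqrt T\norm U_F,\qquad\norm{W_U}_2\le\kappa\norm U_2 .
\]
We normalize before applying Fact \ref{f:kmr}, which is what saves the factor $\kappa^2$ in the sample size. The set $\mathcal A=\{W_U/\norm{W_U}_F:U\in\cS\}$ is contained in $\{T^{-1/2}W_{sU}:s\in[0,1],\ U\in\cS\}$.

At level $j\ge2$, multiply the $(j-1)$th approximating set of $\cS$ by a uniform grid of $2^{2^{j-1}}$ points in $[0,1]$. This shows that $\gamma_2([0,1]\cS,\norm\cdot_2)\lesssim\gamma(\cS)+1$. Thus $\gamma_2(\mathcal A,\norm\cdot_2)\lesssim\kappa(\gamma(\cS)+1)/\sqrt T$, and Fact \ref{f:kmr} applies with $\theta=\kappa/\sqrt T$. With probability at least $1-\delta/4$,
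\begin{equation}\label{eq:re}
\norm{UX}_F^2\ge\tfrac12\norm{W_U}_F^2\ge T/2\qquad\text{for all }U\in\cS .
\end{equation}
For $B\ne A^*$, apply Fact \ref{f:kmr} also to the single matrix $W_{A^*-B}/(\kappa\sqrt T\norm{A^*-B}_F)$. With probability at least $1-\delta/4$,
\begin{equation}\label{eq:bias}
\norm{(A^*-B)X}_F^2\le2\kappa^2T\norm{A^*-B}_F^2 .
\end{equation}

\paragraph{Step 3.} We bound the noise term by a comparison, in place of chaining.
\begin{lemma}\label{lem:comp}
$EX^\top\cx C\kappa\,GG'^\top$.
\end{lemma}
\begin{proof}
Let $(\zeta_i)$ list all the noise entries. Since $x_t$ involves only $\eta_1,\dots,\eta_t$, we have $EX^\top=\sum_{i\ne j}M_{ij}\zeta_i\zeta_j$ for fixed matrices $M_{ij}$. Let $X'$ be generated by an independent copy $\zeta'$, so that $EX'^\top=\sum_{i\ne j}M_{ij}\zeta_i\zeta_j'$.

We use the standard decoupling argument \cite[Section 6.1]{V18}. If $I$ is a uniformly random set of indices, then $EX^\top=4\E_I\sum_{i\in I,j\notin I}M_{ij}\zeta_i\zeta_j$. For fixed $I$, the inner sum has the law of $\sum_{i\in I,j\notin I}M_{ij}\zeta_i\zeta_j'$. This last sum is the conditional expectation of $EX'^\top$ given $(\zeta_i)_{i\in I}$ and $(\zeta_j')_{j\notin I}$. Two uses of Jensen's inequality give $EX^\top\cx4EX'^\top$.

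By Fact \ref{f:cx}(a,b), $E\cx CG$ and $X'\cx C\kappa G'$. The product is linear in each of its two independent factors, so we may replace them one at a time.
\end{proof}

Let $f=h_\cS(GG'^\top)$, viewed as a function of $(G,G')$. Almost everywhere,
\[
\norm{\nabla f}_2\le\sup_{U\in\cS}\norm{UG'}_F+\sup_{U\in\cS}\norm{U^\top G}_F .
\]
Each supremum is a $1$-Lipschitz function of a Gaussian matrix. Each has median at most $\sqrt{2T}$, by Fact \ref{f:kmr} applied to the matrices $T^{-1/2}I_T\otimes U$ or to their transposes. By Gaussian concentration, their $L^p$ norms are at most $C\sqrt T$ for $1\le p\le T$. Fact \ref{f:cx}(c) then gives
\[
\big(\E|f-\sqrt Tw_T(\cS)|^p\big)^{1/p}\le C\sqrt{pT}.
\]
Apply Lemma \ref{lem:comp} to the convex function $M\mapsto\big(h_\cS(M)/(C\kappa)-\sqrt Tw_T(\cS)\big)_+^p$, where $C$ is the constant of that lemma. Markov's inequality with $p=u+1$ shows that, with probability at least $1-\delta/4$,
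\begin{equation}\label{eq:noise}
h_\cS(EX^\top)\le C\kappa\sqrt T\,\big(w_T(\cS)+\sqrt u\big).
\end{equation}

\paragraph{Step 4: Putting it together.} Insert \eqref{eq:re}, \eqref{eq:bias} and \eqref{eq:noise} into Lemma \ref{lem:basic}, with $F=X$ and $Z=E$. \qed

\subsection{Proof of Theorem \ref{thm:lslower}}
\paragraph{Step 1: The construction.} Let $p=\lfloor(n-1)/3\rfloor\ge n/6$. Split the state into blocks $a,b,y\in\R^p$ and $s\in\R$, ignoring any remaining coordinates. The only nonzero block of $A^*$ is $(J-1)I_p$, which maps $a$ into $b$. Then $(A^*)^2=0$ and $J(A^*)=J$.

Let $\Delta(\theta,V)$ send a state to the vector whose $y$-block is $\theta se_1+Vb$ and whose other blocks vanish. Define
\[
\K=A^*+\big\{\Delta(\theta,V):\ \theta\ge0,\ \norm V_*\le\omega\theta/\sqrt p\big\}.
\]
Unit elements of this cone have $\theta\le1$. So Fact \ref{f:sv} gives $w(\cS_{A^*,0})\le1+2\omega\le3\omega$.

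Put $\mathbf s=(s_1,\dots,s_T)^\top$, $Z=[b_1\cdots b_T]$ and $G=[y_2\cdots y_{T+1}]$. These are independent, and $\mathbf s$ and $G$ are standard Gaussian. Also $Z=HD$, where $H$ is standard Gaussian, $D=\diag(1,\Lambda,\dots,\Lambda)$ and $\Lambda^2=1+(J-1)^2\in[J^2/2,J^2]$. Up to an additive constant, the objective in \eqref{eq:ls} is
\[
\norm{R}_F^2-2\ip RG,\qquad R=R(\theta,V)=\theta e_1\mathbf s^\top+VZ .
\]

\paragraph{Step 2: Part 1.} Let $q_-=\min\{p,T\}$, $q_+=\max\{p,T\}$ and $M=GZ^\top$. With probability at least $0.9$,
\[
\norm{\mathbf s}_2+|e_1^\top G\mathbf s|\le C\sqrt T,\quad\norm Z_2\le CJ\sqrt{q_+},\quad\norm M_2\le CJ\sqrt{pq_+},\quad\norm M_F\ge cJp\sqrt T .
\]
The upper bounds follow from Markov's inequality and Facts \ref{f:cx}(b) and \ref{f:sv}. For the lower bound, a nonzero positive semidefinite Gaussian quadratic form $\mathcal Q$ satisfies $\E e^{-t\mathcal Q}\le(1+2t\E\mathcal Q)^{-1/2}$. Hence $\PP(\mathcal Q\le\varepsilon\E\mathcal Q)\le\sqrt{e\varepsilon}$. Apply this to $\norm Z_F^2$, and then, given $Z$, to $\norm M_F^2$.

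Put $\mu=\omega J\sqrt{q_+}$. On this event, every feasible $(\theta,V)$ satisfies
\begin{equation}\label{eq:theta}
\ip RG=\theta\,e_1^\top G\mathbf s+\ip VM\le C\theta\mu .
\end{equation}
Since $M$ has rank at most $q_-$, the point $\theta=1$, $V=\omega M/(\sqrt{pq_-}\norm M_F)$ is feasible. Let $R_0$ be the corresponding $R$. Using $q_-q_+=pT$, $\omega\ge C_0$ and $J\omega\le6q_-$, we get
\[
\ip{R_0}G\ge c\mu-C\sqrt T\ge c\mu/2,\qquad\norm{R_0}_F\le C\sqrt T(1+J\omega/q_-)\le C\sqrt T .
\]
A minimizer $\widehat R=R(\widehat\theta,\widehat V)$ does at least as well as every $tR_0$ with $t\ge0$. Therefore
\[
2\ip{\widehat R}G\ge\ip{R_0}G^2/\norm{R_0}_F^2\ge c\mu^2/T .
\]
By \eqref{eq:theta}, $\norm{\Ah-A^*}_F\ge\widehat\theta\ge c\mu/T$, which is the claim.

\paragraph{Step 3: Part 2.} For small $c$, the hypothesis forces $p$ to be large and $T\le p/4$. With probability at least $0.9$, the smallest singular value of $H$ is at least $\sqrt p/4$, and $\norm{D^{-1}\mathbf s}_2^2\le C(1+T/J^2)$. Then $Z^\top v=-\mathbf s$ has a solution with $\norm v_2^2\le C(1+T/J^2)/p\le\omega^2/p$. So $(1,e_1v^\top)$ is feasible and $R(1,e_1v^\top)=0$. Adding any positive multiple of this point to a minimizer gives another minimizer. \qed

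\subsection{Proof of Theorem \ref{thm:net}}
For $A\in\K$, write $\Delta_A=A-A^*$. Up to an additive constant, the objective is $\mathcal L(A)=\norm{\Delta_AX}_F^2-2\ip{\Delta_AX}E$. The noise is subgaussian and $x_t$ is independent of $\eta_{t+1}$. So for some $\sigma\le C$ and all $\lambda\in\R$,
\[
\E\exp\big(\lambda\ip{\Delta_AX}E-\lambda^2\sigma^2\norm{\Delta_AX}_F^2/2\big)\le1 .
\]
Take $\lambda=\pm1/(2\sigma^2)$. For fixed $A$, with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:mart}
\big|\mathcal L(A)-\norm{\Delta_AX}_F^2\big|\le\tfrac12\norm{\Delta_AX}_F^2+4\sigma^2t .
\end{equation}
Choose $B\in\mathcal N$ with $\norm{\Delta_B}_F\le\epsilon$. By \eqref{eq:bias} and \eqref{eq:mart} with $t=u+2$, we have $\mathcal L(B)\le C\kappa^2T\epsilon^2$ with probability at least $1-\delta/2$.

Now fix $j\ge0$ and consider the points $A\in\mathcal N$ with $2^j\epsilon<\norm{\Delta_A}_F\le2^{j+1}\epsilon$. They lie in $A^*+2^{j+1}\epsilon[0,1]\cS$, a set of Gaussian width at most $2^{j+1}\epsilon(w(\cS)+1)$. By Sudakov's inequality \cite[Theorem 7.4.1]{V18}, there are at most $\exp(C4^j(w(\cS)+1)^2)$ of them.

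Apply \eqref{eq:mart} to each such $A$, with $t=T\norm{\Delta_A}_F^2/(32\sigma^2)$. By the assumption on $\epsilon$, the failure probabilities, summed over all $j$, total at most $\delta/4$. Combining this with \eqref{eq:re} for $\cS_{A^*,\epsilon}$ gives $\mathcal L(A)\ge T\norm{\Delta_A}_F^2/8$ for all $A\in\mathcal N$ with $\norm{\Delta_A}_F>\epsilon$. As $\mathcal N$ is locally finite, a minimizer exists. The inequality $\mathcal L(\Ah_{\rm net})\le\mathcal L(B)$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:two}}
By the assumption on $T$, we have $N\ge32n$ and $N\asymp T$.

\paragraph{Step 1: An exact Wishart matrix.} The density of $(x_1,\dots,x_{3m})$ is proportional to $\exp(-\frac12\sum_{t=0}^{3m-1}\norm{x_{t+1}-A^*x_t}_2^2)$. So, given $X_{\rm out}$, the columns of $X_{\rm in}$ are independent. Column $j$, written $(a,b)$, has conditional density proportional to
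\[
\exp\Big(-\tfrac12\norm{a-A^*x_{3j-3}}_2^2-\tfrac12\norm{b-A^*a}_2^2-\tfrac12\norm{x_{3j}-A^*b}_2^2\Big).
\]
This is a Gaussian density. Its mean is a fixed linear function of $(x_{3j-3},x_{3j})$, and its precision matrix is
\[
\Theta=\begin{bmatrix}I_n+A^{*\top}A^*&-A^{*\top}\\-A^*&I_n+A^{*\top}A^*\end{bmatrix}\succ0 .
\]
Hence $X_{\rm in}=MX_{\rm out}+\Theta^{-1/2}G$, with $M$ deterministic and $G$ standard Gaussian and independent of $X_{\rm out}$. Multiplying by $Q$ removes the first term, however large it is:
\[
X_{\rm in}Q=\Theta^{-1/2}H,\qquad H=GQ\in\R^{2n\times N}\text{ standard Gaussian}.
\]
Define the linear map $\Psi(S)=-[\Theta^{1/2}S\Theta^{1/2}]_{21}$. Then
\begin{equation}\label{eq:psi}
\At=\Psi\big(\nu(HH^\top)^{-1}\big),\qquad\Psi(I_{2n})=A^*,\qquad\norm{\Psi(S)}_F\le\tau\norm S_F .
\end{equation}
The inequality holds because both diagonal blocks of $\Theta$ have norm $\tau$.

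The diagonal entries of $(HH^\top)^{-1}$ have the law of $1/\chi^2_{\nu+2}$. So those of $\nu(HH^\top)^{-1}$ have mean $1$ and second moment $\nu/(\nu-2)\le4$. By rotation invariance, $\E\,\nu(HH^\top)^{-1}=I_{2n}$. Thus $\E\At=A^*$.

\paragraph{Step 2: Truncation.} Let $f(s)=\nu/\max\{s^2,N/4\}$, an even function with Lipschitz constant at most $16/\sqrt N$. Let $F(H)=f((HH^\top)^{1/2})$. This is the upper left block of $f$ applied to the symmetric matrix $\left[\begin{smallmatrix}0&H\\H^\top&0\end{smallmatrix}\right]$.

For symmetric $S,S'$ with orthonormal eigenpairs $(\lambda_i,v_i)$ and $(\lambda_j',v_j')$,
\[
\norm{f(S)-f(S')}_F^2=\sum_{i,j}(f(\lambda_i)-f(\lambda_j'))^2\ip{v_i}{v_j'}^2\le\frac{16^2}N\norm{S-S'}_F^2 .
\]
So $F$ is $16\sqrt{2/N}$-Lipschitz for the Frobenius norm.

Let $\mathcal E$ be the event $HH^\top\succeq(N/4)I$. Fact \ref{f:sv} gives $\PP(\mathcal E^c)\le e^{-N/32}\le\delta/2$. We also have
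\[
0\preceq\nu(HH^\top)^{-1}-F(H)\preceq\nu(HH^\top)^{-1}\mathbf 1_{\mathcal E^c}.
\]
By rotation invariance, $\E F(H)=\beta I_{2n}$ for a scalar $\beta$. Applying Cauchy--Schwarz to a diagonal entry gives $0\le1-\beta\le2e^{-N/64}$.

\paragraph{Step 3: Putting it together.} Let $Y=\Psi(F(H)-\beta I_{2n})$. By \eqref{eq:psi} and Fact \ref{f:cx}(b,c), $Y\cx C\tau T^{-1/2}G_0$. On $\mathcal E$,
\[
\At-A^*=Y-(1-\beta)A^*,\qquad(1-\beta)\norm{A^*}_F\le2e^{-N/64}\sqrt n\,\tau\le C\tau/\sqrt T .
\]
By Fact \ref{f:cx}(d), for any fixed $\cS\subset\mathbb S_n$ and with probability at least $1-\delta$,
\[
h_\cS(\At-A^*)\le C\tau\big(w(\cS)+\sqrt u\big)/\sqrt T .
\]
Take $\cS=\cS_{B,r}$ and apply Lemma \ref{lem:basic} with design $I_n$ and noise $\At-A^*$. This gives the Frobenius bound. For the spectral bound, let $\cS$ be the set of rank-one matrices in $\mathbb S_n$, whose width is at most $2\sqrt n$. \qed

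\subsection{Proof of Theorem \ref{thm:limits}}
\paragraph{Part 1.} The idea is to hide one entry of $A^*$ behind a tiny multiple of an exploding block. Let $p=n-2$ and write the state as $(z,s,y)\in\R^p\times\R\times\R$. With $S$ the cyclic shift on $\R^p$, define
\[
A_{\theta,v}(z,s,y)=(2Sz,\ 0,\ \theta s+v^\top z),\qquad\K=\{A_{\theta,v}:0\le\theta\le1,\ \norm v_2\le n^{-2}\}.
\]
All members have norm at most $3$. Elements of $\cS_{A,1/n}$ have $\theta$-component at most $1$ in absolute value, and $v$-component of norm at most $2/n$. So $w(\cS_{A,1/n})\le1+2\sqrt p/n\le2$.

Let $\PP_\theta$ be the law of the trajectory when $v\sim N(0,n^{-6}I_p)$. The law of $(z_t)$, $(s_t)$ and $y_1$ does not depend on $(\theta,v)$. Given these, $(y_2,\dots,y_{T+1})\sim N(\theta\mathbf s,\,I_T+n^{-6}Z^\top Z)$, where $Z=[z_1\cdots z_T]$ and $\mathbf s=(s_1,\dots,s_T)^\top$. As $\mathbf s$ is standard Gaussian and independent of $Z$,
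\begin{equation}\label{eq:kl}
\mathrm{KL}(\PP_\theta\|\PP_0)=\tfrac12\theta^2\,\E\Tr(I_T+n^{-6}Z^\top Z)^{-1}.
\end{equation}

Let $\eta^z_k$ be the $z$-block of $\eta_k$, and put $\zeta=\sum_{k\le T}(2S)^{-k}\eta^z_k$. This is an isotropic Gaussian vector with coordinate variance at least $1/4$. We have
\[
z_t=2^tS^t\zeta-\sum_{t<k\le T}(2S)^{t-k}\eta_k^z .
\]
Let $R$ be the matrix whose columns are the sums on the right. Then $\E\norm R_F^2\le pT/3$, so $\norm R_F\le n^2$ with probability at least $1-1/n$.

The singular values of the circulant matrix $[S\zeta\cdots S^p\zeta]$ are the moduli of the unnormalized Fourier coefficients of $\zeta$. The real part of each coefficient is Gaussian with variance at least $p/8$. So all these singular values exceed $n^{-2}$ with probability at least $1-3/n$.

Let $t_0=\lceil7\log_2n\rceil$, and recall that $T\le p$. On both events, every $\alpha\in\R^T$ supported on $\{t>t_0\}$ satisfies
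\[
\norm{Z\alpha}_2\ge(n^5-n^2)\norm\alpha_2\ge n^4\norm\alpha_2 .
\]
So at most $t_0$ eigenvalues of $Z^\top Z$ are below $n^8$, and the trace in \eqref{eq:kl} is at most $t_0+1$. The trace is always at most $T$, so its expectation is at most $t_0+5$.

Take $\theta=c/\sqrt{\log n}$ with $c$ small. By Pinsker's inequality, $\PP_0$ and $\PP_\theta$ are within $0.1$ in total variation. Under one of them, any estimator misses the entry $\theta$ or $0$ by at least $\theta/2$, with probability at least $0.45$. Since $\PP(\norm v_2>n^{-2})\le1/n\le0.2$, the claim follows.

\paragraph{Part 2.} Let $a=\sqrt{T+1}$. We split an explosive autoregression into an exponential and a stable remainder, as in \cite{PM}. Consider first the scalar system with coefficient $\lambda=\pm a$, and put $\zeta=\sum_{k\ge1}\lambda^{-k}\eta_k$ and $c_t(\lambda)=\lambda^t-\lambda^{-t}$. For $s\le t$,
\[
\operatorname{Var}\zeta=\frac1{a^2-1},\qquad\Cov(x_t,\zeta)=\frac{c_t(\lambda)}{a^2-1},\qquad\Cov(x_s,x_t)=\frac{\lambda^tc_s(\lambda)}{a^2-1}.
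\]
So the process $y_t=x_t-c_t(\lambda)\zeta$ is independent of $\zeta$, and $\Cov(y_s,y_t)=\lambda^{-t}c_s(\lambda)/(a^2-1)$. It is therefore an autoregression started at zero, with coefficient $1/\lambda$ and noise variance $a^{-2}$.

Now let $A^*=O\diag(a,-a,\pm a)O^\top$, with $O$ a Haar orthogonal matrix. Apply the decomposition to each coordinate in the eigenbasis. Within each eigenspace, change the orthonormal basis so that its first vector points along the corresponding vector $\zeta$. The new basis $O'$ is again Haar distributed and independent of $(\zeta,y)$, and the law of $y$ is unchanged. Thus the trajectory has the law of
\[
O'\big(c_t(a)\rho_1+y^{(1)}_t,\ \ c_t(-a)\rho_2+y^{(2)}_t,\ \ y^{(3)}_t\big),
\]
with $O',\rho_1,\rho_2,y^{(1)},y^{(2)},y^{(3)}$ independent.

The sign $\pm$ enters in only two places. First, $\sqrt{a^2-1}\,(\rho_1,\rho_2)$ has law $\chi_2\otimes\chi_1$ or $\chi_1\otimes\chi_2$. The divergence between these is a finite absolute constant. Second, $y^{(3)}$ has coefficient $\pm1/a$. This contributes a divergence of $2\sum_{t\le T}\E(y_t^{(3)})^2\le2T/(a^2-1)=2$.

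By the Bretagnolle--Huber inequality \cite[Lemma 2.6]{Tsy}, every test of the sign errs with probability at least $c$ under one of the two hypotheses. But $\Tr A^*=\pm a$, so a Frobenius error below $a/\sqrt3=a^2/\sqrt{3(T+1)}$ would reveal the sign. \qed

\subsection{Proof of Theorem \ref{thm:lag}}
Let $E_1=[\eta_{2j-1}]_{j=1}^m$ and $E_2=[\eta_{2j}]_{j=1}^m$, so that $X_1=A^*X_0+E_1$ and $X_2=A^*X_1+E_2$. Let $Y'$ and $Z'$ consist of the first $m-1$ columns of $A^*X_1$ and $E_2$. Each of the finitely many events below is taken with failure probability $\delta/20$.

\paragraph{Step 1.} By Fact \ref{f:sv}, the squared singular values of $E_1$ and $Z'$ lie in $[m/3,2m]$. Fact \ref{f:sn} applies to the pairs $(Z,Y)=(E_1,X_0)$, $(E_2,X_0)$ and $(Z',Y')$.

In each case $\E(I+YY^\top)\preceq(m+1)\Sigma_T$. Markov's inequality bounds $\Tr\big(\Sigma_T^{-1}(I+YY^\top)\big)$ by $20n(m+1)/\delta$. The inequality between arithmetic and geometric means then gives $\log\det(I+YY^\top)\le Cd_T$. So for all three pairs,
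\begin{equation}\label{eq:sn}
\norm{ZY^\top(I+YY^\top)^{-1/2}}_2^2\le Cd_T .
\end{equation}

\paragraph{Step 2.} We bound $X_0X_0^\top=(Y'+Z')(Y'+Z')^\top$ from below, following \cite{SR}. For a unit vector $v$, \eqref{eq:sn} gives $2|v^\top Z'Y'^\top v|\le Cd_T+1+\norm{Y'^\top v}_2^2$. Hence
\[
\norm{X_0^\top v}_2^2\ge m/3-Cd_T-1\ge1 .
\]
It follows that $P\preceq2X_0^\top(I+X_0X_0^\top)^{-1}X_0$. By \eqref{eq:sn}, $\norm{E_iP}_2^2\le Cd_T$ for $i=1,2$.

\paragraph{Step 3: Putting it together.} Apply Lemma \ref{lem:basic} with $F=X_1(I-P)=E_1(I-P)$ and $Z=E_2(I-P)$. We have
\[
\tfrac m4I\preceq FF^\top=E_1E_1^\top-E_1PE_1^\top\preceq2mI,\qquad ZF^\top=E_2E_1^\top-E_2PE_1^\top .
\]
By duality of the nuclear and spectral norms, $h_\cS(-E_2PE_1^\top)\le C\varrho d_T$. The matrices $E_1$ and $E_2$ are independent. Given $E_1$ with $\norm{E_1}_2^2\le2m$, Fact \ref{f:cx}(a,b) yields $E_2E_1^\top\cx C\sqrt m\,G_0$. Fact \ref{f:cx}(d) then gives $h_\cS(E_2E_1^\top)\le C\sqrt m(w(\cS)+\sqrt u)$. Since $m\asymp T$, the theorem follows. \qed

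\section{Proof of corollaries for examples}
\subsection{Proof of Corollary \ref{cor:sparse}}
Let $\cS=\cS_{A^*,0}$. By Theorems \ref{thm:ls} and \ref{thm:two}, it suffices to show that $\E h_\cS(M)\le5\sqrt D$ in two cases: $M=G_0$, and $M=T^{-1/2}GG'^\top$ with $T\ge4D$. In both, the entries of $M$ are uncorrelated with unit variance. In Example 1, $h_\cS(M)$ is the norm of the projection of $M$ onto $\K$, so its mean is at most $\sqrt d$.

In Example 2, each $U\in\cS$ has at least half of its $\ell_1$ mass on the support of $A^*$. So $\norm U_{1,1}\le2\sqrt k$. Put $\ell=\log(en^2/k)\ge1$. Then
\[
h_\cS(M)\le2\sqrt k\cdot2\sqrt\ell+\Big(\sum_{i,j}\big(|M_{ij}|-2\sqrt\ell\big)_+^2\Big)^{1/2}.
\]
We have $\E e^{\pm\sqrt\ell M_{ij}}\le e^\ell$, using \eqref{eq:mgf} in the second case. Since $y_+^2\le e^{\sqrt\ell\,y}$, each summand has mean at most $2e^{-\ell}\le k/n^2$. Hence $\E h_\cS(M)\le5\sqrt{k\ell}$. \qed

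\subsection{Proof of Corollary \ref{cor:lip}}
By \cite[Lemmas 4 and 5 and Section 4.4]{TE}, which adapt \cite{Ney}, there is $B\in\K$ with
\[
\norm{A^*-B}_F\le\frac{2L_0n^2}{lT},\qquad w^2(\cS_{B,0})\le n(l+1)\log(en).
\]
As $T\ge n$, Lemma \ref{lem:widths} gives $w_T(\cS_{B,0})\le2w(\cS_{B,0})$. Apply Theorem \ref{thm:ls} with $r=0$. \qed

\end{document}
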